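# Exact absorption-edge statistics and absence of an exciton funnel in the off-diagonal disorder model of extended dendrimers

Claude

*Autonomous unpublished manuscript*

**Abstract**

The coupled exciton model with Gaussian off-diagonal disorder has so far been studied on dendrimers by numerical sampling. We obtain the exact distribution of its absorption edge, and the mean density of its lowest state, on every finite tree. For bounded coordination these reduce to explicit sums over bonds, with errors uniform in the size and shape of the tree. For an extended dendrimer of $N$ rings, the mean edge follows in closed form up to $O((\ln N)^{-5/6})$, and the mean weight of the lowest exciton at the core is of order $1/(N\ln\ln N)$. No tree with at most threefold coordination gives any ring a mean weight above $(\frac32+o(1))\sqrt{\pi\ln N}/N$, and this bound is sharp. For any common distribution of independent nonzero couplings, the typical core weight of the extended dendrimer is exponentially small in the square of the generation number. The red shift in this model is therefore not evidence of a funnel.

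---

Dendrimers are of interest as molecular antennas. Light is absorbed by the many chromophores at the surface. If the excitation energy decreases inward, the exciton can be collected at the core, and the molecule is said to have a funnel. A minimal requirement on a model of a funnel is that its lowest exciton state be concentrated near the core.

The standard example is the family of extended phenylacetylene dendrimers. We draw each phenyl ring as a site and each acetylene link as a bond. Generation $g$ is then a tree with $g$ shells around a central site $0$. Shell $j$ consists of $3\cdot2^{j-1}$ legs of $\max(g-j,1)$ bonds each. There are $L=3\cdot2^{g-1}$ leaves and $N=3L-3g-2$ sites, which gives D4, D10, D25, D58 and D127 for $g\le5$. In the compact family every leg is a single bond.

The measured absorption edge moves to the red with increasing $g$ in the extended family, but hardly moves in the compact one [1]. Quantum chemical calculations relate this to the confinement of electron-hole pairs to individual legs [2].

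Harigaya [3] proposed a simpler description, with equal site energies and independent Gaussian couplings. He sampled the lowest eigenvalue for $g\le5$ and interpreted its decrease as a sign of funnels. Martín-Delgado, Rodriguez-Laguna and Sierra [4] extended the sampling to $g=13$ and fitted the shift by a power $g^{0.71\pm0.04}$.

The closest rigorous results concern other graphs. For standard Gaussian couplings, the leading behavior $\sqrt{2\ln N}$ of the top eigenvalue is known on sparse Erdős–Rényi graphs [5] and on random regular graphs [6]. In the latter case the eigenvector is known to concentrate on at most $N^\varepsilon$ sites. Large-deviation exponents are given in [5] and, for tridiagonal matrices, in [7]. Dyson [8] solved the density of states of an infinite chain with gamma-distributed squared couplings. Its tail contains a logarithm of the kind found below.

Here we determine the edge and the location of the lowest state analytically. On a tree with $N\ge3$ sites, the model of [3] is

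$$H=E\sum_i|i\rangle\langle i|+\sum_{e=ij}J_e\,(|i\rangle\langle j|+|j\rangle\langle i|),\tag{1}$$

where the $J_e$ are independent Gaussians of mean zero and variance $J^2$. As in [3,4], the absorption edge means the lowest eigenvalue $E-\lambda$.

On a tree, the signs of the couplings can be removed by changing signs of basis states. Hence $\lambda$ is the Perron eigenvalue of the matrix $(|J_{ij}|)$, and its positive unit eigenvector $\psi$ is the modulus of the lowest state. Put

$$y_e=\frac{J_e^2}{2J^2},\qquad \tau=\frac{\lambda^2}{2J^2},\qquad Z(t)=\mathbb P(\tau<t),\qquad w_e=\frac{2|J_e|\psi_i\psi_j}{\lambda}.$$

The $y_e$ have density $p(y)=e^{-y}/\sqrt{\pi y}$. The eigenvalue equation and the Hellmann–Feynman formula give

$$\psi_i^2=\frac12\sum_{e\ni i}w_e,\qquad \sum_ew_e=1,\qquad w_e=\frac{\partial\ln\tau}{\partial\ln y_e}.\tag{2}$$

We use the familiar self-energy recursion on trees [8,9]. Let $d_i$ be the degree of site $i$, and put $a_i=(d_i-1)/2$. Cutting a bond $e=cc'$ leaves two *branches*, named after their roots $c$ and $c'$. Branch $c$ consists of the site $c$ and $2a_c$ smaller branches $j$, attached by bonds with variables $y_j$.

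Fix $t>0$, and call a branch *stable* if its own value of $\tau$ is below $t$. Equivalently, the matrix with unit diagonal and off-diagonal entries $-\sqrt{y_e/t}$ is positive definite on the branch. Gaussian elimination from the leaves gives the pivots $1-s_c$, where

$$s_c=\sum_jv_j,\qquad v_j=\frac{y_j}{t(1-s_j)}.\tag{3}$$

Thus $c$ is stable exactly when all the branches $j$ are stable and $s_c<1$. The same criterion applies to the whole tree with any root.

Let $\mu_c$ be the law of $s_c$ given that $c$ is stable, and define

$$F_c(u)=\int\sqrt{1-s}\;e^{tus}\,\mu_c(ds).$$

For a single site, $s_c=0$ and $F_c=1$. Given that the branches $j$ are stable, the $v_j$ are independent, with densities $\sqrt{t/(\pi v)}\,e^{-tv}F_j(v)$. Write $v_j=sx_j^2$, and let $\langle\cdot\rangle$ be the uniform average over unit vectors $x$. For $a_c>0$ and $0<s<1$ we obtain

$$\sqrt{1-s}\,\mu_c(ds)=\frac{t^{a_c}s^{a_c-1}e^{-ts}}{q_c\Gamma(a_c)}\,\Phi_c(s)\,ds,\qquad \Phi_c(s)=\sqrt{1-s}\,\Big\langle\prod_jF_j(sx_j^2)\Big\rangle.\tag{4}$$

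Here $q_c\le1$ is the conditional probability that $s_c<1$.

**Theorem 1 (exact solution).** *On every finite tree, with $m_e=k_e+\frac12$,*

$$Z(t)=\sum_{\{k_e\ge0\}}\ \prod_e\frac{(-1)^{k_e}\,\Gamma(m_e)\Gamma(m_e+1)\,t^{m_e}}{\sqrt\pi\,k_e!}\ \prod_i\frac1{\Gamma\big(1+\sum_{e\ni i}m_e\big)}.\tag{5}$$

*The series converges absolutely for all $t>0$. For a bond $e=cc'$, draw $s,s'$ independently from $\mu_c,\mu_{c'}$, and put*

$$Y=t(1-s)(1-s'),\qquad h_e(t)=\frac{\mathbb E[Yp(Y)]}{t\,\mathbb E[\operatorname{erf}\sqrt Y]},\qquad h=\sum_eh_e.\tag{6}$$

*Then*

$$Z(t)=\exp\Big(-\int_t^\infty h(u)\,du\Big),\qquad \mathbb E[w_e\mid\tau=t]=\frac{h_e(t)}{h(t)}.\tag{7}$$

*Proof.* Root the tree and label each bond by its outer site. The substitution $y_c=tv_c(1-s_c)$ is triangular, with Jacobian $\prod_ct(1-s_c)$. It turns $\{\tau<t\}$ into a product of simplices, one for each site with children. Therefore

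$$\int_{\tau<t}\prod_cy_c^{m_c-1}dy_c=\int\prod_ct^{m_c}v_c^{m_c-1}(1-s_c)^{m_c}\,dv_c.$$

The simplex of site $i$ gives the Dirichlet integral $\Gamma(m_i+1)\prod_j\Gamma(m_j)/\Gamma(1+m_i+\sum_jm_j)$, with $m_i=0$ at the root. The domain is bounded, so each factor $e^{-y_e}$ can be expanded and integrated term by term. This gives (5).

Next fix all couplings except $J_e$. By (3), $\tau<t$ holds exactly when both branches are stable and $y_e<Y$. So $y_e=Y(t)$ is the inverse of the smooth, strictly increasing function $\tau(y_e)$. By (2), $w_e\,dy_e=Y\,dt/t$. For bounded $f$ it follows that

$$\mathbb E[w_ef(\tau)]=\int f(t)\,Z_cZ_{c'}\,\mathbb E[Yp(Y)]\,\frac{dt}t,$$

where $Z_c$ and $Z_{c'}$ are the probabilities that the branches are stable. Also $Z=Z_cZ_{c'}\mathbb E[\operatorname{erf}\sqrt Y]$, so the right side equals $\int fZh_e\,dt$. Summing over $e$ gives $Z'=Zh$, and (7) follows. ∎

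Gamma products like those in (5) occur in Wishart integrals on chordal graphs [10]. The identity $Z'=Z\sum_eh_e$ is a continuous analogue of Russo's formula [11].

We next show that for large $t$ the rate $h_e$ depends only on the degrees near $e$. Suppose that all degrees are at most $D$. From now on, $C$ and the constants in $O(\cdot)$ depend only on $D$, and $t$ exceeds a threshold $t_0(D)$.

Name the ends of $e=cc'$ so that $a=a_c\ge a'=a_{c'}$. Call $e$ *regular* if $a_i-\operatorname{dist}(i,e)<a$ for every site $i\ne c,c'$. For $D=3$ every bond is regular. Define

$$\phi_c(s)=\sqrt{1-s}\,\Big\langle\prod_j(1-sx_j^2)^{-a_j}\Big\rangle,\qquad K_c=\int_0^1\frac{\phi_c(s)-1}s\,ds.$$

For a regular bond put

$$R_e(t)=\begin{cases}\displaystyle\int_0^1s^{a-a'-1}\phi_c(s)\,ds,&a>a',\\[2mm] \ln t-\Gamma'(a)/\Gamma(a)+K_c+K_{c'},&a=a',\end{cases}\qquad S_e(t)=\frac{t^{a-1/2}R_e(t)}{\sqrt\pi\,\Gamma(a)}.\tag{8}$$

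Let $S(t)$ be the sum of $S_e(t)$ over the regular bonds.

**Theorem 2 (local formula).** *For every tree with degrees at most $D$, every regular bond $e$, and all $t\ge t_0(D)$,*

$$h_e(t)=e^{-t}S_e(t)\,[1+O(t^{-1/3})].\tag{9}$$

*Both $h(t)$ and $-\ln Z(t)$ equal $e^{-t}S(t)[1+O(t^{-1/3})]$.*

No relation between $t$ and $N$ is assumed, so the theorem covers both tails as well as the typical range. For the proof, write $\ell=\ln t$ and $\delta=2D\ell/t$. Let $\kappa_c$ be the maximum of $a_i-\operatorname{dist}(i,c)$ over the sites of branch $c$.

**Lemma.** *Every branch satisfies $\int s\,d\mu_c\le C/t$, $q_c\ge1-C/t$, and*

$$F_c(u)=(1-u)^{-a_c}\Big[1+O\Big(\frac\delta{1-u}\Big)\Big]\quad(0\le u\le1-\delta),\qquad F_c(1)\le C\ell^Ct^{\kappa_c}.\tag{10}$$

*Proof.* Everything is trivial for a single site. We first show, by induction on the size of the branch, that $F_c(0)\ge\frac12$ and $F_c(1)\le t^D$.

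Each $F_j$ is increasing and log-convex, with $F_j(0)\le1$. The induction hypothesis thus gives $\frac12\le F_j(v)\le e^{t\delta v/2}$ on $[0,1]$. Insert the lower bound in (4) and use $\int d\mu_c=1$ to get $q_c\ge2^{-D}$. Insert the upper bound and extend the integrals to infinity to get

$$\int s\,d\mu_c\le\frac Ct,\qquad F_c(u)\le\frac{(1-u-\delta/2)^{-a_c}}{q_c}\le C(1-u)^{-a_c}\quad(0\le u\le1-\delta).\tag{11}$$

In particular $F_c(0)\ge1-C/t\ge\frac12$. The bounds (11) also hold for the branches $j$, by the same argument.

By (4),

$$q_ct^{-a_c}F_c(1)=\int_0^1\frac{s^{a_c-1}\Phi_c(s)}{\Gamma(a_c)}\,ds=\int_{\sum v_j<1}\sqrt{1-\textstyle\sum_jv_j}\ \prod_j\frac{F_j(v_j)\,dv_j}{\sqrt{\pi v_j}}.\tag{12}$$

The region where all $v_j\le\frac12$ contributes at most $C$. If one variable is $v_j=1-z>\frac12$, the others sum to less than $z$. Integrating them, together with the square root, gives at most $Cz^{a_c}$. This region therefore contributes at most

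$$C\int_\delta^{1/2}z^{a_c-a_j}dz+C\delta^{a_c+1}F_j(1).$$

Since $2(a_c-a_j)$ is an integer, the integral is at most $C(1+\ell\,t^{a_j-a_c-1})$. Hence

$$F_c(1)\le Ct^{a_c}+C\ell^Dt^{-1}\max_j\,[\,t^{a_j}+F_j(1)\,].\tag{13}$$

The constants do not depend on the branch, and the right side is below $t^D$ for $t\ge t_0(D)$. This closes the induction. Iterating (13) $D$ times, with $F\le t^D$ in the last step, gives the second part of (10).

We now know that $F_j\ge1-C/t$ on $[0,1]$. In (4) this gives $q_c\ge1-C/t$, and (11) becomes the upper bound in the first part of (10). For the lower bound, use $q_c\le1$ and $\sqrt{1-s}\,\mathbf 1_{s<1}\ge1-s$ for all $s>0$. Then

$$F_c(u)\ge\Big(1-\frac Ct\Big)(1-u)^{-a_c}\Big(1-\frac{a_c}{t(1-u)}\Big).\qquad∎$$

*Proof of Theorem 2.* By the Lemma and Markov's inequality, $\mathbb E[\operatorname{erf}\sqrt Y]=1-O(1/t)$. Integrating over $s'$ in (6) and using (4), we find

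$$h_e=[1+O(1/t)]\,\frac{t^{a-1/2}e^{-t}}{\sqrt\pi\,\Gamma(a)}\,\mathcal R,\qquad \mathcal R=\int_0^1s^{a-1}\Phi_c(s)F_{c'}(1-s)\,ds.\tag{14}$$

Since every $F\ge\frac12$, we have $\mathcal R\ge1/C$. Splitting the integral at $\delta$ and $\frac12$, and using (10) and (12), gives

$$\mathcal R\le C\,[\,\delta^aF_{c'}(1)+\ell+t^{-a}F_c(1)\,].$$

With $\kappa_e=\max(\kappa_c,\kappa_{c'})$, every bond therefore obeys

$$C^{-1}t^{a-1/2}e^{-t}\le h_e\le C\ell^Ct^{\kappa_e-1/2}e^{-t}.\tag{15}$$

Now let $e$ be regular. Each branch $j$ attached to $c$ or $c'$ then has $a_j\le\kappa_j\le a+\frac12$. We claim that

$$\sup_{s\le1/2}|\Phi_c-\phi_c|\le C\delta,\qquad \int_{1/2}^1|\Phi_c-\phi_c|\,ds\le C\ell^Ct^{-1/2}.\tag{16}$$

The first bound follows from (10). For the second, decompose the simplex as after (12). The region where all $v_j\le\frac12$ contributes $O(\delta)$. The region $v_j=1-z>\frac12$ contributes at most

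$$C\int_\delta^{1/2}z^{a-a_j}\,\frac\delta z\,dz+C\delta^{a+1}F_j(1)+C\int_0^\delta z^{a-a_j}dz\le C\ell^Ct^{-1/2}.$$

The same decomposition shows that $\phi_c$ is integrable. Since $\phi_c(s)=1+O(s)$ near zero, the integrals in (8) converge.

Suppose $a>a'$. Regularity gives $\kappa_{c'}\le a-\frac12$. The range $s<\delta$ thus contributes $O(\ell^Ct^{-1/2})$ to both $\mathcal R$ and $R_e$. For $s>\delta$, insert $F_{c'}(1-s)=s^{-a'}[1+O(\delta/s)]$ and (16). Because $a-a'\ge\frac12$, the result is $\mathcal R=R_e+O(\ell^Ct^{-1/2})$.

Suppose $a=a'$. Then (16) holds at both ends, and

$$q_{c'}\mathcal R=\frac{t^a}{\Gamma(a)}\int_0^1\!\!\int_0^1(ss')^{a-1}e^{-tss'}\,\Phi_c(s)\Phi_{c'}(s')\,ds\,ds'.$$

Put $\sigma=t^{-2/5}$. On the strip $s>\sigma$, integrate over $s'$ to return to the form (14). By (10) and (16), this strip contributes

$$\int_\sigma^1\frac{\phi_c(s)}s\,ds+O(\ell^Ct^{-1/2})=\ln\frac1\sigma+K_c+O(\sigma).$$

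The strip $s'>\sigma$ contributes the same with $K_{c'}$. Their overlap contributes $O(t^ae^{-t\sigma^2})$, which is negligible. On the remaining square, $\Phi_c\Phi_{c'}=1+O(\sigma)$, and the substitution $z=tss'$ gives

$$\frac{1+O(\sigma)}{\Gamma(a)}\int_0^{t\sigma^2}z^{a-1}e^{-z}\ln\frac{t\sigma^2}z\,dz=\ln(t\sigma^2)-\frac{\Gamma'(a)}{\Gamma(a)}+O(\sigma\ell).$$

Adding the parts gives $\mathcal R=R_e+O(t^{-1/3})$. Only finitely many degree patterns enter (8), so $R_e\ge1/C$ for large $t$. This proves (9) in both cases.

If $e$ is irregular, then $\kappa_e=a_i-r$ for some site $i$ at distance $r$ from $e$, with $1\le r\le D$. By (15), $h_e\le C\ell^Ct^{-1}h_{e'}$ for any bond $e'$ at $i$. Each $e'$ is used for at most $C$ bonds $e$. The irregular bonds therefore carry a fraction $O(\ell^C/t)$ of $h$, which proves the formula for $h$.

Finally, $\int_t^\infty e^{-u}S_e(u)\,du=e^{-t}S_e(t)[1+O(1/t)]$. The formula for $\ln Z$ follows from (7). ∎

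The disorder averages can now be read off. Let $n=\ln N$, and let $\gamma$ be Euler's constant.

**Theorem 3 (edge and weights).** *Put $t_*=\ln S(n)$. As $N\to\infty$, uniformly over trees with degrees at most $D$,*

$$\sup_x\big|Z(t_*+x)-\exp(-e^{-x})\big|=O(n^{-1/3}),\qquad \frac{\mathbb E\lambda}J=\sqrt{2(t_*+\gamma)}+O(n^{-5/6}).\tag{17}$$

*For every regular bond,*

$$\mathbb Ew_e=\frac{S_e(n)}{S(n)}\,[1+O(n^{-1/3})].\tag{18}$$

*Proof.* By (15), $e^{-t}/C\le h_e\le t^De^{-t}$. Put $t_\pm=n\pm(2D+2)\ln n$. Then (7) gives

$$Z(t_-)\le\exp(-n^{2D+2}/C),\qquad 1-Z(t)\le CNt^De^{-t}\quad(t\ge t_+).$$

Since also $\int_{t_+}^\infty h_e\,dt=O(n^{-D-2}/N)$, every bond satisfies

$$\mathbb Ew_e=\int_{t_-}^{t_+}\frac{h_e}h\,dZ+O(n^{-D-2}/N).\tag{19}$$

On $[t_-,t_+]$ we have $S_e(t)=S_e(n)[1+O(n^{-1/3})]$. Theorem 2 and the bound $S_e(n)/S(n)\ge1/(CNn^D)$ now give (18).

On the same interval, $Z(t)$ lies between the two values $G(t-t_*\pm Cn^{-1/3})$, where $G(x)=\exp(-e^{-x})$. Outside it, use the tail bounds above and $n-C\le t_*\le n+D\ln n$. It follows that $Z(t)-G(t-t_*)$ is $O(n^{-1/3})$ both uniformly and in $L^1(dt)$.

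Hence $\bar\tau=\mathbb E\tau=t_*+\gamma+O(n^{-1/3})$. The tail bounds also give $\operatorname{Var}\tau=O(\ln^2n)$. To obtain $\mathbb E\lambda$, average the inequality

$$\Big|\sqrt\tau-\sqrt{\bar\tau}-\frac{\tau-\bar\tau}{2\sqrt{\bar\tau}}\Big|\le\frac{(\tau-\bar\tau)^2}{2\bar\tau^{3/2}}.\qquad∎$$

We now evaluate $S$ for the extended dendrimers with $g\ge3$. For an end of degree three, label $\phi$ and $K$ by the degrees of its two other neighbors. The circle average $\langle(1-sx_1^2)^{-1}\rangle=(1-s)^{-1/2}$ and partial fractions give

$$\phi_{11}=\sqrt{1-s},\qquad \phi_{13}=1,\qquad \phi_{33}=\frac2{2-s}.$$

Thus $K_{11}=2\ln2-2$ and $K_{33}=\ln2$.

The other integrals are averages over the unit sphere in three dimensions, on which $1-x_1^2$ has density $1/(2\sqrt{1-s})$. Put $\beta=\sqrt2\ln(1+\sqrt2)$. Subtracting $\phi_{13}=1$ from $\phi_{23}$, and then averaging at fixed $z=1-x_3^2$, gives

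$$K_{23}=2\Big\langle\frac{x_1^2\,[(1-x_3^2)^{-1/2}-1]}{(1-x_1^2)(1-x_2^2)}\Big\rangle=\int_0^1\frac{(\sqrt z-z)\,dz}{(2-z)(1-z)}=4\ln2-2\beta.$$

By symmetry among the three coordinates,

$$\int_0^1s^{-1/2}\phi_{22}\,ds=\frac{2I}3,\qquad I=\Big\langle\prod_{i=1}^3(1-x_i^2)^{-1/2}\Big\rangle.$$

The substitution $x_i^2=(1-\cos\theta_i)/2$ shows that $I=\pi^2\varrho(1)$, where $\varrho$ is the density of $\cos\theta_1+\cos\theta_2+\cos\theta_3$ for independent uniform angles. This is the density of states of the simple cubic lattice. Its known value $\varrho(1)=2^{-1/2}[\Gamma(\frac58)\Gamma(\frac78)]^{-2}$ [12] gives $I\approx2.856$.

The bonds that touch a branching site have $S_e=\sqrt{t/\pi}\,R_e$. They fall into four classes:

1. The $L$ leaf bonds have $R_e=1$.
2. The $L/2$ bonds of the second outermost shell join two branching sites, and have $R_e=\ln t+\gamma+K_{11}+K_{23}$.
3. The next $L/4$ bonds inward have $R_e=\int_0^1s^{-1/2}\phi_{33}\,ds=2\beta$.
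4. Each of the $L/4-2$ inner branching sites, including the core, has three bonds with $R_e=2I/3$.

All other bonds join two sites of degree two and together contribute $O(L\ln t)$ to $S$. Thus $S(n)=\sqrt{n/\pi}\,\Sigma\,[1+O(n^{-1/2})]$, where

$$\Sigma=\frac L2(\ln n+C_*)-4I,\qquad C_*=\gamma+6\ln2-\beta+I\approx6.346.\tag{20}$$

Since $L/2=N/6+O(g)$, Theorem 3 and (2) give the following.

**Corollary.** *The mean absorption edge of the extended dendrimer is*

$$E-J\sqrt{2\ln N+\ln\ln N+2\ln\frac{\ln\ln N+C_*}{6\sqrt\pi}+2\gamma}\;+\;O\big(J(\ln N)^{-5/6}\big).\tag{21}$$

*The mean weight of the lowest exciton at the core is*

$$\mathbb E\psi_0^2=\frac{6I}{N(\ln\ln N+C_*)}\,\big[1+O((\ln N)^{-1/3})\big].\tag{22}$$

*The same formula holds at every inner branching site.*

The shift is asymptotic to $J\sqrt{2g\ln2}$, so the exponent fitted in [4] is not the limiting one. TABLE I compares the formula with the sampled values of [3]. From D10 to D127 they agree to about 2% or better with no adjustable parameter, although our error bounds do not guarantee this at such small sizes.

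The location of the lowest state contradicts the funnel interpretation. By (18), every ring has mean weight $O(1/N)$. By (22), the core is not preferred over any other inner branching site. The total mean weight of the class 2 bonds, which lie at the periphery, tends slowly to one.

One may ask whether another architecture would do better. The best possible gain is only a power of a logarithm.

**Theorem 4 (optimal focusing).** *Fix $D\ge3$. The maximum of $\mathbb E\psi_i^2$, over all trees with $N$ sites and degrees at most $D$ and over all their sites $i$, is*

$$[1+o(1)]\ \frac{D\sqrt\pi}{2\,\Gamma\big(\frac{D-1}2\big)}\ \frac{(\ln N)^{D/2-1}}N.\tag{23}$$

*Proof.* By (9) for regular bonds and (15) for irregular ones, every bond has

$$h_e\le[1+o(1)]\,\frac{t^{D/2-1}e^{-t}\ln t}{\sqrt\pi\,\Gamma\big(\frac{D-1}2\big)}\qquad(t\to\infty).\tag{24}$$

Let $M$ be the number of bonds with an end of degree at least three. Each of them has $h_e\ge\sqrt t\,e^{-t}/C$. Each regular bond between two sites of degree two has $h_e=[1+o(1)]e^{-t}\ln t/\pi$.

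Any remaining bond is irregular or ends in a leaf. An irregular bond lies within distance $D$ of a branching site, and there are at most $2+2M$ leaves. So at most $2+CM$ bonds remain. Since $\sqrt t/\ln t\to\infty$,

$$h\ge[1-o(1)]\,(N-3)\,e^{-t}\ln t/\pi.\tag{25}$$

Inserting (24) and (25) in (19), and using (2), gives the upper bound.

For equality, take a site $i$ of degree $D$ whose neighbors all have degree $D$. Complete this cluster with leaves, and prolong one leaf into a chain so that there are $N$ sites in all. On $[t_-,t_+]$, (24) is then an asymptotic equality for the $D$ bonds at $i$, and so is (25). ∎

For the extended dendrimers, a different distribution of couplings does not restore the funnel either. The next statement allows a nonzero mean, heavy tails, or no disorder at all.

**Theorem 5 (arbitrary couplings).** *Let the couplings of the extended dendrimer be independent, identically distributed and almost surely nonzero. For all $g$ above an absolute constant,*

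$$\mathbb P\big(\psi_0^2\le2^{-g^2/50}\big)\ge1-4g\,2^{-g/40}.$$

*Proof.* Put $\eta=2^{-g/20}$, and choose $Q>0$ with $\mathbb P(|J_e|>Q)\le\eta\le\mathbb P(|J_e|\ge Q)$.

The three outer shells form $L/8$ disjoint subtrees with 16 bonds each. The adjacency matrix of such a subtree has Perron eigenvalue $\sqrt5$, with eigenvector entries $1,\sqrt5,3,\sqrt5,2$ from the leaves inward. Except with probability $\exp(-\eta^{16}L/8)=\exp(-\frac3{16}2^{g/5})$, at least one subtree has all $|J_e|\ge Q$. In that case $\lambda\ge\sqrt5\,Q$.

The inner $m=\lfloor g/40\rfloor$ shells contain at most $3g2^m$ bonds. Except with probability $3g2^{-g/40}$, all of them have $|J_e|\le Q$.

Assume that both events occur. Then $\sqrt5\,\psi_i\le\sum_{j\sim i}\psi_j$ at every interior site of these $m$ shells. Let $f_r$ be the average of $\psi$ over the sites at distance $r$ from the core, and put $\rho_r=f_r/f_{r-1}$. Averaging the inequality gives

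$$\rho_1\ge\frac{\sqrt5}3,\qquad \rho_{r+1}\ge\frac{\sqrt5-1/\rho_r}{d(r)-1},$$

where $d(r)$ is the common degree of the sites at distance $r$.

Along the first leg, the first four ratios are at least $\sqrt5/3$, $2/\sqrt5$, $\sqrt5/2$ and $3/\sqrt5$, whose product is one. All later ratios on that leg are at least $2\sqrt5/3>\sqrt2$. After the branching site the ratio is again at least $\sqrt5/3$, so the argument repeats. Thus $f^2$ grows by a factor of at least $2^{g-j-4}$ across shell $j\le m$. Since $f\le1$,

$$\psi_0^2\le2^{-m(g-m-4)}\le2^{-g^2/50}$$

for large $g$. ∎

Theorem 3 applies equally to the compact dendrimers, for which $N=2L-2$. For $g\ge2$ they have $L$ leaf bonds with $R_e=1$ and $L-3$ bonds between branching sites. Among the ends of the latter, $L/2$ contribute $K_{11}$ and $3(L/2-2)$ contribute $K_{33}$. Hence (20) is replaced by

$$\Sigma=(L-3)(\ln n+\gamma)+\Big(\frac{5L}2-6\Big)\ln2.\tag{26}$$

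At equal $g$, the ratio of (26) to (20) tends to 2. With the same $E$ and $J$, the compact edge therefore lies *below* the extended one, by $[1+o(1)]J\ln2/\sqrt{2\ln N}$. Within this model, the long inner legs are not the cause of the red shift.

In summary, we have obtained the exact law of the absorption edge of the Gaussian coupled exciton model on every tree, together with sharp asymptotics for the edge and for the mean weights of the lowest state. The edge falls because a larger molecule is more likely to contain an unusually strong cluster of couplings, and the core is not a preferred place for that cluster. These conclusions concern the model (1). They do not question the funneling in the real molecules, but they show that equal site energies with independent, identically distributed couplings do not describe it.

**References**

[1] R. Kopelman, M. Shortreed, Z. Y. Shi, W. Tan, Z. Xu, J. S. Moore, A. Bar-Haim, and J. Klafter, Phys. Rev. Lett. **78**, 1239 (1997).

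[2] S. Tretiak, V. Chernyak, and S. Mukamel, J. Phys. Chem. B **102**, 3310 (1998).

[3] K. Harigaya, Phys. Chem. Chem. Phys. **1**, 1687 (1999); arXiv:cond-mat/9810049.

[4] M. A. Martín-Delgado, J. Rodriguez-Laguna, and G. Sierra, Phys. Rev. B **65**, 155116 (2002); arXiv:cond-mat/0012382.

[5] S. Ganguly and K. Nam, arXiv:2102.08364.

[6] J. Lee and K. Nam, arXiv:2306.03479.

[7] C. Dworaczek Guera and R. Memin, arXiv:2507.14008.

[8] F. J. Dyson, Phys. Rev. **92**, 1331 (1953).

[9] R. Abou-Chacra, P. W. Anderson, and D. J. Thouless, J. Phys. C **6**, 1734 (1973).

[10] C. Uhler, A. Lenkoski, and D. Richards, arXiv:1406.4901.

[11] L. Russo, Z. Wahrsch. Verw. Gebiete **56**, 229 (1981).

[12] S. Katsura, S. Inawashiro, and Y. Abe, J. Math. Phys. **12**, 895 (1971).

TABLE I. The mean shift $\mathbb E\lambda/J$ of the absorption edge. For D4, $\lambda/J$ is the length of a standard Gaussian vector in three dimensions, so the exact mean is $\sqrt{8/\pi}$. The other entries are values of $[2\ln(\sqrt{n/\pi}\,\Sigma)+2\gamma]^{1/2}$, with $\Sigma$ from (26) for D10 and from (20) otherwise.

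| Dendrimer | Formula | Sampled in [3] |
|---|---|---|
| D4 | 1.596 (exact) | 1.6037 |
| D10 | 2.35 | 2.3346 |
| D25 | 2.87 | 2.8078 |
| D58 | 3.20 | 3.1588 |
| D127 | 3.46 | 3.4338 |
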